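\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\id}{id}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
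\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\vnt}{\mathbin{\bar{\otimes}}}
\newcommand{\Cu}[1]{C_0^u(#1)}
\newcommand{\Linf}[1]{L^\infty(#1)}
\newcommand{\Linfhat}[1]{L^\infty(\widehat{#1})}
\newcommand{\Lonehat}[1]{L^1(\widehat{#1})}

\title{Hopf Images and Actions of Locally Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\'oziak, Kasprzak and So{\l}tan characterized generating subsets of a locally compact quantum group in terms of unitary representations. We extend their characterization to arbitrary actions on von Neumann algebras. A von Neumann subalgebra preserved by a symmetric quantum subset is preserved by its Hopf image, and the same holds for equivariance of normal completely bounded maps. No amenability, regularity or Kac type assumption is needed. The main tool is an identity principle: operator relations with one-sided constant coefficients pass from the words in a quantum subset to the subgroup it generates. As applications we construct the stabilizer of a von Neumann subalgebra and the normalizer of a closed quantum subgroup, and we describe their universal $C^*$-algebras by relations.
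\end{abstract}
\maketitle

\section*{Introduction}

Generating sets are useful because a symmetry needs to be checked only on generators. Suppose that a locally compact group $G$ acts on a von Neumann algebra $\sN$ and that a subset $X=X^{-1}\subset G$ preserves a von Neumann subalgebra of $\sN$. Then so does every word in $X$ and, by continuity, so does the closed subgroup generated by $X$.

The quantum counterpart of the generated subgroup is the \emph{Hopf image}. It was introduced for Hopf algebras by Banica and Bichon \cite{BB10} and for locally compact quantum groups by J\'oziak, Kasprzak and So{\l}tan \cite{JKS}. A quantum subset $\mathbb{X}$ of a locally compact quantum group $\GG$ is described by a morphism $\beta\in\Mor(\Cu\GG,B)$. Its Hopf image is the smallest closed quantum subgroup $\HH\subset\GG$ through which $\beta$ factors, and $\beta$ is \emph{generating} if $\HH=\GG$.

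The construction of $\HH$ takes place on the dual side: one generates a von Neumann subalgebra of $\Linfhat\GG$. It therefore approximates $\HH$ only by linear combinations of words, which are controlled in the regular representation but not as maps on $\sN$. The last step of the classical argument is thus not available. Accordingly, the properties shown in \cite{JKS} to pass from $\mathbb{X}$ to $\HH$ concern unitary representations and homomorphisms. The purpose of this paper is to treat actions.

We call $\beta$ \emph{symmetric} if its kernel is preserved by the unitary antipode $R^u$ and by the scaling group $\tau^u$. These are the two factors of the antipode, so this is the analogue of $X=X^{-1}$. A union of closed quantum subgroups is symmetric, and every morphism has a symmetrization with the same Hopf image. Write $\sM(\beta)\subseteq\Linfhat\GG$ for the von Neumann algebra generated by the restriction of the regular representation to $\mathbb{X}$. Throughout, a von Neumann subalgebra is not required to contain the unit. Our first result extends \cite[Theorem 3]{JKS}, which relates conditions (i)--(iv).

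\begin{thmintro}\label{thmintro:char}
Let $\GG$ be a locally compact quantum group and let $\beta\in\Mor(\Cu\GG,B)$. Consider the following conditions.
\begin{itemize}
\item[(i)] $\beta$ is generating.
\item[(ii)] $\sM(\beta)=\Linfhat\GG$.
\item[(iii)] The partial action of $\mathbb{X}$ on $\Linf\GG$ by right shifts is ergodic.
\item[(iv)] Unitary representations of $\GG$ which agree on $\mathbb{X}$ are equal.
\item[(v)] Actions of $\GG$ on a von Neumann algebra which agree on $\mathbb{X}$ are equal.
\item[(vi)] For all actions of $\GG$ on von Neumann algebras $\sN_1,\sN_2$, every $\beta$-equivariant normal completely bounded map $\sN_1\to\sN_2$ is $\GG$-equivariant.
\item[(vii)] For every action of $\GG$ on a von Neumann algebra, every $\beta$-invariant von Neumann subalgebra is $\GG$-invariant.
\end{itemize}
Conditions {\rm(ii)--(vi)} are equivalent and imply {\rm(i)}. If $\beta$ is symmetric, all seven conditions are equivalent.
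\end{thmintro}

Conditions (vi) and (vii) say that restriction of actions to $\mathbb{X}$ is fully faithful and creates no new subobjects. This is the form of the Tannakian criterion for a homomorphism of affine group schemes to be faithfully flat \cite[Proposition 2.21]{DM82}. For unitary representations the second property follows from the first, because an invariant subspace is the range of an intertwining projection; see \cite[Theorem 6.4, Corollary 6.5]{JKS}, and \cite{BB10,BCV,Chi15} for the compact case. A subalgebra need not be the range of any equivariant projection, and (vii) needs a different argument. It is a special case of the following theorem, in which $\beta^c$ denotes the transpose of $\beta\circ R^u$.

\begin{thmintro}\label{thmintro:inv}
Let $\beta\in\Mor(\Cu\GG,B)$ be any morphism, let $\HH$ be its Hopf image and let $\GG$ act on a von Neumann algebra $\sN$. A von Neumann subalgebra of $\sN$ is $\HH$-invariant if and only if it is invariant under $\beta\circ\tau^u_t$ and $\beta^c\circ\tau^u_t$ for all $t\in\RR$. In particular, a von Neumann subalgebra preserved by each member of a family of closed quantum subgroups is preserved by the subgroup they generate.
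\end{thmintro}

It follows that the relations expressing invariance of a subalgebra always define a closed quantum subgroup.

\begin{thmintro}\label{thmintro:stab}
Let $\GG$ act on $\sN$ and let $\sN_0\subseteq\sN$ be a von Neumann subalgebra. There is a largest closed quantum subgroup $\St\subset\GG$ preserving $\sN_0$. A symmetric morphism preserves $\sN_0$ if and only if it factors through $\Cu\St$.
\end{thmintro}

For the adjoint action this produces normalizers.

\begin{thmintro}\label{thmintro:norm}
For every closed quantum subgroup $\KK\subset\GG$ there is a largest closed quantum subgroup of $\GG$ containing $\KK$ as a normal subgroup. It contains every closed quantum subgroup normalizing $\KK$. In particular, $\KK$ is normal in $\GG$ whenever $\GG$ is generated by subgroups normalizing $\KK$.
\end{thmintro}

Here is the idea of the proof of Theorem \ref{thmintro:inv}, in classical notation. Let $\beta$ be symmetric and generating. An element of the Fourier algebra which vanishes on all words in $\mathbb{X}$ is then zero. Invariance of $\sN_0$ means that the functions $x\mapsto b\,\alpha_x(n)-\alpha_x(n)\,b$, with $n\in\sN_0$ and $b\in\sN_0'$, vanish on all words. Their matrix entries need not lie in the Fourier algebra. We exhibit a total family of vector-valued functions $\Xi$ such that
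\[
x\longmapsto\langle\Xi(x)\,|\,b\,\alpha_x(n)\,\Xi'(x)\rangle
\]
lies in the Fourier algebra for \emph{all} bounded operators $b$ and $n$. The ingredients are Fell absorption and a square-summability estimate which comes from Woronowicz's manageability \cite{Wor96}.

We do not prove that the words in $\mathbb{X}$ are dense in $\HH$ in the $C^*$-algebraic sense, nor that Theorem \ref{thmintro:inv} holds for all $\sigma$-weakly closed subspaces. These two statements are discussed in Section \ref{sec:limits}.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:sym} proves a uniqueness theorem for symmetric generating morphisms. In Section \ref{sec:identity} we construct the functions $\Xi$ and deduce the identity principle. Theorem \ref{thmintro:inv} is proved in Section \ref{sec:inv} and Theorem \ref{thmintro:char} in Section \ref{sec:equiv}. Section \ref{sec:appl} contains Theorems \ref{thmintro:stab} and \ref{thmintro:norm}.

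\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Inner products are linear in the right variable and $\omega_{\xi,\eta}(T)=\langle\xi|T\eta\rangle$. A vector $\xi\in\cH$ is also regarded as an operator $\CC\to\cH$, with adjoint $\xi^*$. For a functional $\omega$ we put $\bar\omega(y)=\overline{\omega(y^*)}$. The flip is denoted by $\sigma$ and transposition by $\top\colon\sB(\cK)\to\sB(\overline{\cK})$. We use the leg numbering notation. Morphisms and bounded functionals are extended to multiplier algebras without change of symbol.

\subsection{Locally compact quantum groups}
Our references are \cite{KV00,KV03,Kus01}. As in \cite{JKS}, the Kac--Takesaki operator $\ww\in\Linfhat\GG\vnt\Linf\GG$ satisfies $\Delta(x)=\ww(x\otimes1)\ww^*$. We write $\Delta^u$ for the coproduct of $\Cu\GG$, $\Lambda=\Lambda_\GG\colon\Cu\GG\to C_0(\GG)$ for the reducing morphism, and $\WW\in M(C_0(\widehat\GG)\otimes\Cu\GG)$ for the lift of $\ww$. The space $\Cu\GG^*$ is a Banach algebra under $\mu*\nu=(\mu\otimes\nu)\circ\Delta^u$, and $L^1(\GG)$ is a two-sided ideal in it.

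The scaling group is parametrized so that the antipode is $S=R\circ\tau_{-i/2}$. There are a nonsingular positive operator $P$ and an antiunitary involution $J$ on $L^2(\GG)$ such that
\begin{equation}\label{eq:PJ}
\tau_t(x)=P^{it}xP^{-it},\qquad\widehat\tau_t(y)=P^{it}yP^{-it},\qquad\widehat R(y)=Jy^*J
\end{equation}
for $x\in\Linf\GG$ and $y\in\Linfhat\GG$. The lifts $\tau^u_t$ and $R^u$ commute with each other, and
\begin{gather}
(\widehat\tau_t\otimes\tau_t^u)\WW=\WW,\qquad(\widehat R\otimes R^u)\WW=\WW,\label{eq:Winv}\\
\Delta^u\circ\tau^u_t=(\tau^u_t\otimes\tau^u_t)\circ\Delta^u,\qquad\Delta^u\circ R^u=\sigma\circ(R^u\otimes R^u)\circ\Delta^u.\label{eq:Deltainv}
\end{gather}

\subsection{Representations and the Fourier algebra}\label{sec:fourier}
A representation of $\GG$ on $\cH$ is a unitary $U\in\sB(\cH)\vnt\Linf\GG$ with $(\id\otimes\Delta)U=U_{12}U_{13}$. It has a unique lift to a unitary $U^u\in M(K(\cH)\otimes\Cu\GG)$ with $(\id\otimes\Delta^u)U^u=U^u_{12}U^u_{13}$, and
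\begin{equation}\label{eq:fell}
U^u_{13}\WW_{23}=U_{12}^*\WW_{23}U_{12};
\end{equation}
see \cite{Kus01} and \cite[Section 4]{MRW12}. The lift of $\ww$ is $\WW$. By \cite[Theorem 1.6]{Wor96}, for $\omega\in\sB(\cH)_*$ the element $(\omega\otimes\id)U$ is in the domain of $S$ and
\begin{equation}\label{eq:antipode}
S\bigl((\omega\otimes\id)U\bigr)=(\omega\otimes\id)(U^*).
\end{equation}

For $\omega\in\Lonehat\GG$ put $\cF(\omega)=(\omega\otimes\id)\WW\in\Cu\GG$. The \emph{Fourier algebra} is $A(\GG)=\cF(\Lonehat\GG)$. By \eqref{eq:Winv},
\begin{equation}\label{eq:Fcov}
\tau^u_t(\cF(\omega))=\cF(\omega\circ\widehat\tau_{-t}),\qquad R^u(\cF(\omega))=\cF(\omega\circ\widehat R).
\end{equation}
In general $A(\GG)$ is not closed under adjoints. However, the functionals $\omega$ for which there is $\omega'\in\Lonehat\GG$ with $\Lambda(\cF(\omega))^*=\Lambda(\cF(\omega'))$ form a ${}^*$-algebra with involution $\omega\mapsto\omega'$, and $\cF$ is the canonical ${}^*$-homomorphism from this algebra to its enveloping $C^*$-algebra $\Cu\GG$ \cite{Kus01,KV03}. Thus an equality $f^*=g$ with $f,g\in A(\GG)$ may be checked after applying $\Lambda$. We use this twice.

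First, write $w_{v,\xi}=\cF(\omega_{v,\xi})$ for $v,\xi\in L^2(\GG)$. Then
\begin{equation}\label{eq:wstar}
w_{v,\xi}^*=w_{JP^{1/2}v,\,JP^{-1/2}\xi}\qquad\bigl(v\in\mathcal{D}(P^{1/2}),\ \xi\in\mathcal{D}(P^{-1/2})\bigr).
\end{equation}
Indeed, \eqref{eq:PJ} and \eqref{eq:Fcov} give $\tau^u_t(w_{\xi,v})=w_{P^{it}\xi,P^{it}v}$ and $R^u(w_{\xi,v})=w_{Jv,J\xi}$. So the right-hand side of \eqref{eq:wstar} is $R^u\tau^u_{-i/2}(w_{\xi,v})$, and after applying $\Lambda$ the equality becomes \eqref{eq:antipode} for $U=\ww$.

Second, for $r>0$, $f\in\Cu\GG$ and $\omega\in\Lonehat\GG$ put
\[
f_r=\frac r{\sqrt\pi}\int_\RR e^{-r^2t^2}\tau^u_t(f)\,dt,\qquad\omega_r=\frac r{\sqrt\pi}\int_\RR e^{-r^2t^2}\,\omega\circ\widehat\tau_{-t}\,dt.
\]
These converge in norm to $f$ and $\omega$ as $r\to\infty$. The element $\cF(\omega)_r=\cF(\omega_r)$ is entire for $\tau^u$, and $\tau^u_z(\cF(\omega_r))\in A(\GG)$ for all $z\in\CC$. Hence \eqref{eq:antipode} gives
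\begin{equation}\label{eq:smoothstar}
\cF(\omega_r)^*=R^u\tau^u_{-i/2}\bigl(\cF(\bar\omega_r)\bigr)\in A(\GG).
\end{equation}

\subsection{Subgroups and Hopf images}\label{sec:hopf}
Closed quantum subgroups are understood in the sense of Vaes. A subgroup $\HH\subset\GG$ comes with a normal embedding $\gamma_\HH\colon\Linfhat\HH\to\Linfhat\GG$ and a surjection $\pi_\HH\colon\Cu\GG\to\Cu\HH$. The latter intertwines the coproducts, scaling groups and unitary antipodes, and
\begin{equation}\label{eq:subgroup}
(\id\otimes\pi_\HH)\WW^\GG=(\gamma_\HH\otimes\id)\WW^\HH;
\end{equation}
see \cite{DKSS,MRW12}. The images of the maps $\gamma_\HH$ are exactly the \emph{Baaj--Vaes subalgebras}, that is, the unital von Neumann subalgebras $\sM\subseteq\Linfhat\GG$ preserved by $\widehat R$ and $\widehat\tau$ and satisfying $\widehat\Delta(\sM)\subseteq\sM\vnt\sM$ \cite[Proposition A.5]{BV05}.

Given $\beta\in\Mor(\Cu\GG,B)$ with $B\ne0$, we represent $B$ faithfully and nondegenerately on a Hilbert space $\cK$. The restriction of a representation $U$ is $U^\beta=(\id\otimes\beta)U^u$. We put
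\[
X=\ww^\beta,\qquad\theta_\beta(x)=X(x\otimes1)X^*\quad(x\in\Linf\GG),
\]
so that $\theta_\beta\circ\Lambda=(\Lambda\otimes\beta)\circ\Delta^u$. This is the partial action in Theorem \ref{thmintro:char}(iii), and it is \emph{ergodic} if $\theta_\beta(x)=x\otimes1$ only for scalar $x$. The von Neumann algebra generated by the slices $(\id\otimes\rho)X$, $\rho\in\sB(\cK)_*$, is denoted by $\sM(\beta)$.

\begin{theorem}[{\cite[Theorem 1, Theorem 2.6, Lemma 2.7, Theorem 5.4]{JKS}}]\label{thm:JKS}
Let $\HH$ be the Hopf image of $\beta$.
\begin{itemize}
\item[(a)] $\beta$ factors through $\pi_\KK$ if and only if $\sM(\beta)\subseteq\gamma_\KK(\Linfhat\KK)$. The algebra $\gamma_\HH(\Linfhat\HH)$ is the smallest Baaj--Vaes subalgebra containing $\sM(\beta)$.
\item[(b)] If $\ker\beta$ is preserved by $\tau^u$, then $\sM(\beta)=\gamma_\HH(\Linfhat\HH)$.
\item[(c)] Conditions {\rm(ii)}, {\rm(iii)} and {\rm(iv)} of Theorem \ref{thmintro:char} are equivalent and imply {\rm(i)}.
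\end{itemize}
\end{theorem}

The subgroup generated by a family $(\HH_i)_{i\in I}$ is the Hopf image of $\bigoplus_{i\in I}\Lambda_{\HH_i}\circ\pi_{\HH_i}$.

\subsection{Actions}\label{sec:actions}
Let $U$ be a representation on $\cH$. For $n\in\sB(\cH)$ and $\mu\in\Cu\GG^*$ put
\[
\alpha(n)=U(n\otimes1)U^*,\qquad\alpha^u(n)=U^u(n\otimes1)U^{u*},\qquad\mu\cdot n=(\id\otimes\mu)\alpha^u(n).
\]
Each map $n\mapsto\mu\cdot n$ is normal, and $(\mu*\nu)\cdot n=\mu\cdot(\nu\cdot n)$.

An \emph{action} of $\GG$ on $\sN$ is an injective normal unital ${}^*$-homomorphism $\alpha\colon\sN\to\sN\vnt\Linf\GG$ with $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. Every action is implemented by a representation as above: identify $\sN$ with $\alpha(\sN)$ and take $U=1\otimes\ww$. The span of $L^1(\GG)\cdot\sN$ is $\sigma$-weakly dense in $\sN$ \cite[Section 2]{KS15}. Since $L^1(\GG)$ is an ideal, it follows that $\mu\cdot\sN\subseteq\sN$ for all $\mu\in\Cu\GG^*$, and that this module structure does not depend on $U$. It is the universal lift of the action studied in \cite{DCK}.

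\begin{df}
Let $\cS_\beta=\{\rho\circ\beta\mid\rho\in\sB(\cK)_*\}$. A $\sigma$-weakly closed subspace $\sE\subseteq\sB(\cH)$ is \emph{$\beta$-invariant} (or \emph{preserved by $\beta$}) if $\mu\cdot\sE\subseteq\sE$ for all $\mu\in\cS_\beta$. A map $\Phi$ is \emph{$\beta$-equivariant} if $\Phi(\mu\cdot n)=\mu\cdot\Phi(n)$ for all $\mu\in\cS_\beta$ and all $n$. Two actions \emph{agree on $\mathbb{X}$} if the identity map is $\beta$-equivariant between them. For a closed quantum subgroup $\HH$, the terms \emph{$\HH$-invariant} and \emph{$\HH$-equivariant} refer to $\beta=\Lambda_\HH\circ\pi_\HH$.
\end{df}

For a subgroup these are the usual notions. For instance, a von Neumann subalgebra $\sN_0$ is $\GG$-invariant precisely when $\alpha(\sN_0)\subseteq\sN_0\vnt\Linf\GG$. By the Hahn--Banach theorem, $\sE$ is $\beta$-invariant if and only if $\beta$ vanishes on the set
\begin{equation}\label{eq:relations}
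\mathcal{R}(\sE)=\bigl\{a\,(\psi\otimes\id)\alpha^u(n)\bigm|a\in\Cu\GG,\ n\in\sE,\ \psi\in\sB(\cH)_*,\ \psi|_\sE=0\bigr\}\subseteq\Cu\GG.
\end{equation}
So invariance depends only on $\ker\beta$, and it passes to every morphism with a larger kernel.

\section{Symmetric morphisms}\label{sec:sym}

\begin{df}
A morphism $\beta$ is \emph{symmetric} if $\ker\beta$ is preserved by $R^u$ and by all $\tau^u_t$. For an arbitrary $\beta$ we put $\beta^c=\top\circ\beta\circ R^u$ and call
\[
\beta^s=\bigoplus_{t\in\RR}\bigl(\beta\circ\tau^u_t\oplus\beta^c\circ\tau^u_t\bigr)
\]
the \emph{symmetrization} of $\beta$.
\end{df}

\begin{lemma}\label{lem:symm}
The morphism $\beta^s$ is symmetric and has the same Hopf image as $\beta$.
\end{lemma}
\begin{proof}
Its kernel is $\bigcap_t\tau^u_t\bigl(\ker\beta\cap R^u(\ker\beta)\bigr)$, so it is symmetric. By \eqref{eq:Winv},
\begin{equation}\label{eq:Mconj}
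\sM(\beta\circ\tau^u_t)=\widehat\tau_{-t}(\sM(\beta)),\qquad\sM(\beta^c)=\widehat R(\sM(\beta)).
\end{equation}
Hence a Baaj--Vaes subalgebra contains $\sM(\beta)$ if and only if it contains $\sM(\beta^s)$, and Theorem \ref{thm:JKS}(a) applies.
\end{proof}

The words of length $k$ in $\mathbb{X}$ are described by the representations $\beta^{(k)}$ of $\Cu\GG$ on $\cK^{\otimes k}$ given by $\beta^{(1)}=\beta$ and $\beta^{(k+1)}=(\beta^{(k)}\otimes\beta)\circ\Delta^u$. Let
\[
I_\beta=\bigcap_{k\ge1}\ker\beta^{(k)}\subseteq\Cu\GG.
\]

\begin{proposition}\label{prop:unique}
Assume that $\beta$ is symmetric and $\sM(\beta)=\Linfhat\GG$. If $f,g\in A(\GG)$ and $f-g^*\in I_\beta$, then $f=g^*$.
\end{proposition}
\begin{proof}
The maps $\tau^u_t$ and $R^u$ descend to automorphisms and an antiautomorphism of $C=\beta(\Cu\GG)$, and their tensor powers act on $M(C^{\otimes k})$. By \eqref{eq:Deltainv}, each $\ker\beta^{(k)}$ is therefore preserved by $\tau^u_t$ and $R^u$. The same is then true of the closed ideal $I_\beta$.

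We first show that $I_\beta\cap A(\GG)=\{0\}$. Let $\mathcal{J}=\{\omega\in\Lonehat\GG\mid\cF(\omega)\in I_\beta\}$, and let $\mathcal{E}$ be the linear span of all nonempty products of slices $(\id\otimes\rho)X$, $\rho\in\sB(\cK)_*$. Since
\[
\beta^{(k)}(\cF(\omega))=(\omega\otimes\id)(X_{12}X_{13}\cdots X_{1,k+1}),
\]
the space $\mathcal{J}$ is the preannihilator of the algebra $\mathcal{E}$.

Let $\omega\in\mathcal{J}$. Then $h=R^u(\cF(\omega_r)^*)$ belongs to $I_\beta$ and is entire for $\tau^u$. The entire function $z\mapsto\tau^u_z(h)+I_\beta$ vanishes on $\RR$, hence everywhere. By \eqref{eq:smoothstar} we get $\cF(\bar\omega_r)=\tau^u_{i/2}(h)\in I_\beta$, and letting $r\to\infty$ gives $\bar\omega\in\mathcal{J}$. Thus the $\sigma$-weak closure of $\mathcal{E}$ is a ${}^*$-algebra. It is nondegenerate because $X$ is unitary. It therefore equals $\sM(\beta)=\Linfhat\GG$, and $\mathcal{J}=\{0\}$.

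Now let $f-g^*\in I_\beta$. The element $(f-g^*)_r=f_r-(g_r)^*$ lies in $I_\beta$, and by \eqref{eq:smoothstar} it lies in $A(\GG)$. So it is zero for every $r$, and $f=g^*$.
\end{proof}

\section{An identity principle}\label{sec:identity}

\subsection{Compression into the Fourier algebra}
Fix a representation $U$ of $\GG$ on $\cH$, with $\alpha$ and $\alpha^u$ as in Section \ref{sec:actions}. Fix also an orthonormal basis $(e_j)$ of $\cH$, and write $u_{\zeta,\zeta'}=(\omega_{\zeta,\zeta'}\otimes\id)U$.

\begin{lemma}\label{lem:HS}
Let $\Omega\in\cH$ and $\eta\in\mathcal{D}(P^{1/2})$. Then $u_{\Omega,e_j}\eta\in\mathcal{D}(P^{1/2})$ for all $j$, and
\[
\sum_j\|P^{1/2}u_{\Omega,e_j}\eta\|^2=\|\Omega\|^2\,\|P^{1/2}\eta\|^2.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:antipode}, $u_{\Omega,e_j}\in\mathcal{D}(\tau_{-i/2})$ and $\tau_{-i/2}(u_{\Omega,e_j})=R(u_{e_j,\Omega}^*)$. Hence the function
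\[
t\longmapsto P^{it}u_{\Omega,e_j}\eta=\tau_t(u_{\Omega,e_j})P^{it}\eta
\]
has a bounded weakly continuous extension to the strip $-\frac12\le\operatorname{Im}t\le0$ which is analytic in the interior. So $u_{\Omega,e_j}\eta\in\mathcal{D}(P^{1/2})$ and $P^{1/2}u_{\Omega,e_j}\eta=R(u_{e_j,\Omega}^*)P^{1/2}\eta$. As $R$ is normal and antimultiplicative,
\[
\sum_jR(u_{e_j,\Omega}^*)^*R(u_{e_j,\Omega}^*)=R\Bigl(\sum_ju_{e_j,\Omega}^*u_{e_j,\Omega}\Bigr)=\|\Omega\|^2\,1.\qedhere
\]
\end{proof}

Represent $\Cu\GG$ faithfully and nondegenerately on a Hilbert space $\cL$, and consider the unitary
\[
Y=U_{12}^*\WW_{23}\quad\text{on }\cH\otimes L^2(\GG)\otimes\cL.
\]
By \eqref{eq:fell} we have $U^u_{13}=YU_{12}\WW_{23}^*$. Since $\WW_{23}$ commutes with operators on the first leg,
\begin{equation}\label{eq:intertwine}
\alpha^u(n)_{13}\,Y=Y\,\alpha(n)_{12}\qquad(n\in\sB(\cH)).
\end{equation}

\begin{df}
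A \emph{test column} is an operator $\Xi\colon\cL\to\cH\otimes\cL$ of the form
\[
\Xi=(1\otimes\eta^*\otimes1)\,Y\,(\Omega\otimes\xi\otimes1),\qquad\Omega\in\cH,\quad\eta\in\mathcal{D}(P^{1/2}),\quad\xi\in\mathcal{D}(P^{-1/2}).
\]
\end{df}

For a classical group this is the function $x\mapsto\int\overline{\eta(h)}\,\xi(hx)\,U_h^*\Omega\,dh$.

\begin{lemma}\label{lem:total}
The ranges of the test columns span a dense subspace of $\cH\otimes\cL$.
\end{lemma}
\begin{proof}
Let $\chi$ be orthogonal to all these ranges, and take a nonzero $\eta\in\mathcal{D}(P^{1/2})$. The vector $(1\otimes\eta\otimes1)\chi$ is orthogonal to the image under $Y$ of a total set. As $Y$ is unitary, this vector is zero, and so $\chi=0$.
\end{proof}

\begin{proposition}\label{prop:compress}
For all test columns $\Xi,\Xi'$ and all $b,n\in\sB(\cH)$ we have
\[
\Xi^*\,(b\otimes1)\,\alpha^u(n)\,\Xi'\in A(\GG).
\]
\end{proposition}
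\begin{proof}
Let $\Xi$ and $\Xi'$ be given by $(\Omega,\eta,\xi)$ and $(\Omega',\eta',\xi')$. The operator in question is the strongly convergent sum $\sum_j\Xi_j^*\Theta_j$, where
\[
\Xi_j=(e_j^*\otimes1)\,\Xi,\qquad\Theta_j=(e_j^*\otimes1)(b\otimes1)\,\alpha^u(n)\,\Xi'.
\]
We express both factors as coefficients of $\WW$.

Since $(\Omega^*\otimes1)U(e_j\otimes\eta)=u_{\Omega,e_j}\eta$, we have $\Xi_j=w_{u_{\Omega,e_j}\eta,\,\xi}$. Lemma \ref{lem:HS} and \eqref{eq:wstar} give
\[
\Xi_j^*=w_{v_j,\xi^\flat},\qquad\text{where}\quad v_j=JP^{1/2}u_{\Omega,e_j}\eta,\quad\xi^\flat=JP^{-1/2}\xi,\quad\sum_j\|v_j\|^2<\infty.
\]

Put $\chi=\alpha(n)(\Omega'\otimes\xi')\in\cH\otimes L^2(\GG)$. By \eqref{eq:intertwine},
\[
\alpha^u(n)\,\Xi'=(1\otimes\eta'^*\otimes1)\,U_{12}^*\WW_{23}\,(\chi\otimes1).
\]
Therefore
\[
\Theta_j=(\omega_{\zeta_j,\chi}\otimes\id)(1\otimes\WW),\qquad\text{where}\quad\zeta_j=U(b^*e_j\otimes\eta').
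\]

Numbering the legs of $L^2(\GG)\otimes\cH\otimes L^2(\GG)\otimes\cL$, we obtain
\[
\Xi_j^*\Theta_j=(\omega_{v_j\otimes\zeta_j,\ \xi^\flat\otimes\chi}\otimes\id)(\WW_{14}\WW_{34}).
\]
The series $\sum_jv_j\otimes e_j\otimes\eta'$ has orthogonal terms and converges in norm. Applying the bounded operator $1\otimes U(b^*\otimes1)$ shows that $\zeta=\sum_jv_j\otimes\zeta_j$ converges in norm too. Hence
\[
\sum_j\Xi_j^*\Theta_j=(\omega_{\zeta,\ \xi^\flat\otimes\chi}\otimes\id)(\WW_{14}\WW_{34}).
\]
By \eqref{eq:fell} for the representation $\ww$ we have $\WW_{14}\WW_{34}=\ww_{13}^*\WW_{34}\ww_{13}$. So the last expression equals $\cF(\omega)$, where $\omega\in\Lonehat\GG$ is given by
\[
\omega(y)=\bigl\langle\ww_{13}\zeta\bigm|(1\otimes1\otimes y)\,\ww_{13}(\xi^\flat\otimes\chi)\bigr\rangle.\qedhere
\]
\end{proof}

\subsection{Relations valid on words}

\begin{theorem}[Identity principle]\label{thm:identity}
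Let $\beta$ be a symmetric morphism with Hopf image $\HH$, and let $U$ be a representation of $\GG$ on $\cH$. Given $b_l,n_l,b_l',n_l'\in\sB(\cH)$ for $l=1,\dots,m$, put
\[
c=\sum_{l=1}^m(b_l\otimes1)\,\alpha^u(n_l)-\sum_{l=1}^m\alpha^u(n_l')\,(b_l'\otimes1)\ \in M(K(\cH)\otimes\Cu\GG).
\]
If $(\id\otimes\beta^{(k)})c=0$ for all $k\ge1$, then $(\id\otimes\pi_\HH)c=0$.
\end{theorem}
\begin{proof}
Write $\beta=\tilde\beta\circ\pi_\HH$. As $\pi_\HH$ is surjective, $\ker\tilde\beta=\pi_\HH(\ker\beta)$, so $\tilde\beta$ is symmetric. By \eqref{eq:subgroup} and Theorem \ref{thm:JKS}(b), $\sM(\tilde\beta)=\Linfhat\HH$. Moreover $\beta^{(k)}=\tilde\beta^{(k)}\circ\pi_\HH$, and $(\id\otimes\pi_\HH)U^u$ is the lift of a representation of $\HH$. Replacing $\GG$ by $\HH$, we may thus assume that $\sM(\beta)=\Linfhat\GG$, and we have to show that $c=0$.

Choose the faithful representation on $\cL$ so that it contains every $\beta^{(k)}$ as a direct summand, and let $q_k\in\Cu\GG'$ be the corresponding projections. The hypothesis says that $c(1\otimes q_k)=0$.

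Let $\Xi,\Xi'$ be test columns. By Proposition \ref{prop:compress}, the elements
\[
f=\sum_l\Xi^*(b_l\otimes1)\,\alpha^u(n_l)\,\Xi',\qquad g=\sum_l\Xi'^*(b_l'^*\otimes1)\,\alpha^u(n_l'^*)\,\Xi
\]
belong to $A(\GG)$, and $\Xi^*c\,\Xi'=f-g^*$. Since $\Xi'q_k=(1\otimes q_k)\Xi'$, we have $(f-g^*)q_k=0$ for all $k$. In other words $f-g^*\in I_\beta$. Proposition \ref{prop:unique} now gives $\Xi^*c\,\Xi'=0$. The test columns were arbitrary, so $c=0$ by Lemma \ref{lem:total}.
\end{proof}

\section{Promotion of invariance}\label{sec:inv}

Call $\sE\subseteq\sB(\cH)$ an \emph{intertwiner space} if
\[
\sE=\{n\in\sB(\cH)\mid bn=nb'\text{ for all }(b,b')\in\mathcal{P}\}
\]
for some set $\mathcal{P}$ of pairs of bounded operators. No invariance or self-adjointness is required of $\mathcal{P}$. The commutant of any set of operators is an intertwiner space. So is any von Neumann subalgebra $\sN_0$: if $e$ is its unit, take the pair $(1-e,0)$ and the pairs $(b,b)$ with $b\in\sN_0'$.

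\begin{theorem}\label{thm:inv}
Let $\beta$ be a symmetric morphism with Hopf image $\HH$, let $U$ be a representation of $\GG$ on $\cH$ and let $\sE\subseteq\sB(\cH)$ be an intertwiner space. The following are equivalent:
\begin{itemize}
\item[(a)] $\sE$ is $\beta$-invariant;
\item[(b)] $\sE$ is $\pi_\HH$-invariant;
\item[(c)] $\sE$ is $\HH$-invariant.
\end{itemize}
\end{theorem}
\begin{proof}
(a)$\implies$(b). Take $n\in\sE$ and $(b,b')\in\mathcal{P}$, and put $c=(b\otimes1)\alpha^u(n)-\alpha^u(n)(b'\otimes1)$. For $\mu\in\Cu\GG^*$ we have
\begin{equation}\label{eq:slicec}
(\id\otimes\mu)c=b\,(\mu\cdot n)-(\mu\cdot n)\,b'.
\end{equation}
Let $\rho_1,\dots,\rho_k\in\sB(\cK)_*$ and
\[
\mu=(\rho_1\otimes\dots\otimes\rho_k)\circ\beta^{(k)}=(\rho_1\circ\beta)*\dots*(\rho_k\circ\beta).
\]
Applying (a) $k$ times gives $\mu\cdot n\in\sE$, so \eqref{eq:slicec} vanishes. Thus $(\id\otimes\beta^{(k)})c=0$ for all $k$, and Theorem \ref{thm:identity} yields $(\id\otimes\pi_\HH)c=0$. Hence \eqref{eq:slicec} vanishes for all $\mu\in\cS_{\pi_\HH}$. Since $(b,b')\in\mathcal{P}$ was arbitrary, $\mu\cdot n\in\sE$ for all such $\mu$.

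(b)$\implies$(a) and (b)$\implies$(c). Both $\beta$ and $\Lambda_\HH\circ\pi_\HH$ factor through $\pi_\HH$.

(c)$\implies$(b). The morphism $\Lambda_\HH\circ\pi_\HH$ is symmetric, and by \eqref{eq:subgroup} its Hopf image is $\HH$. Apply the first implication to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro:inv}]
Implement the action by a representation, as in Section \ref{sec:actions}. A von Neumann subalgebra is invariant under all $\beta\circ\tau^u_t$ and $\beta^c\circ\tau^u_t$ if and only if it is $\beta^s$-invariant. By Lemma \ref{lem:symm} and Theorem \ref{thm:inv} this is equivalent to $\HH$-invariance. For the last assertion apply Theorem \ref{thm:inv} to the symmetric morphism $\bigoplus_i\Lambda_{\HH_i}\circ\pi_{\HH_i}$.
\end{proof}

\section{Promotion of equivariance}\label{sec:equiv}

In this section $\beta$ need not be symmetric. We need the partial action of $\mathbb{X}$ by left shifts, which is the normal unital ${}^*$-homomorphism
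\[
\vartheta=\sigma\circ(R\otimes\top)\circ\theta_{\beta^c}\circ R\colon\Linf\GG\to\sB(\cK)\vnt\Linf\GG.
\]
By \eqref{eq:Deltainv} it satisfies $\vartheta\circ\Lambda=(\beta\otimes\Lambda)\circ\Delta^u$. Consequently
\begin{equation}\label{eq:left}
(\rho\circ\beta)*\omega=(\rho\otimes\omega)\circ\vartheta,\qquad(\id\otimes\vartheta)V=V^\beta_{12}V_{13}
\end{equation}
for $\rho\in\sB(\cK)_*$, $\omega\in L^1(\GG)$ and every representation $V$.

If $\sM(\beta)=\Linfhat\GG$, then also $\sM(\beta^c)=\Linfhat\GG$ by \eqref{eq:Mconj}. In that case $\theta_{\beta^c}$ is ergodic by Theorem \ref{thm:JKS}(c), and so $\vartheta(x)=1\otimes x$ only for scalar $x$.

\begin{proposition}\label{prop:equiv}
Assume that $\sM(\beta)=\Linfhat\GG$. Let $U$ and $V$ be representations of $\GG$ on $\cH_1$ and $\cH_2$, and let $\sE\subseteq\sB(\cH_1)$ be a subspace with $\mu\cdot\sE\subseteq\sE$ for all $\mu\in\Cu\GG^*$. If $\Phi\colon\sE\to\sB(\cH_2)$ is completely bounded and $\beta$-equivariant, then
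\[
\Phi\bigl(\mu\cdot(\omega\cdot n)\bigr)=\mu\cdot\Phi(\omega\cdot n)\qquad\bigl(\mu\in\Cu\GG^*,\ \omega\in L^1(\GG),\ n\in\sE\bigr).
\]
\end{proposition}
\begin{proof}
Fix $n\in\sE$. For any Hilbert space $\cH$, the completely bounded maps $L^1(\GG)\to\sB(\cH)$ are exactly the maps $\omega\mapsto(\id\otimes\omega)z$ with $z\in\sB(\cH)\vnt\Linf\GG$ \cite[Chapter 7]{ER00}. In particular $\omega\mapsto\omega\cdot n$ is completely bounded, and there is $z\in\sB(\cH_2)\vnt\Linf\GG$ such that
\[
(\id\otimes\omega)z=\Phi(\omega\cdot n)\qquad(\omega\in L^1(\GG)).
\]
For $\mu=\rho\circ\beta\in\cS_\beta$, the first formula in \eqref{eq:left} and equivariance give
\begin{align*}
(\id\otimes\rho\otimes\omega)(\id\otimes\vartheta)z&=\Phi\bigl(\mu\cdot(\omega\cdot n)\bigr)=\mu\cdot\Phi(\omega\cdot n)\\
&=(\id\otimes\rho\otimes\omega)\bigl(V^\beta_{12}\,z_{13}\,V^{\beta*}_{12}\bigr).
\end{align*}
So $(\id\otimes\vartheta)z=V^\beta_{12}z_{13}V^{\beta*}_{12}$. With the second formula in \eqref{eq:left} this yields
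\[
(\id\otimes\vartheta)(V^*zV)=(V^*zV)_{13}.
\]
Every slice $(\psi\otimes\id)(V^*zV)$ is therefore a scalar, and $V^*zV=m\otimes1$ for some $m\in\sB(\cH_2)$. This means that $\Phi(\omega\cdot n)=\omega\cdot m$ for all $\omega\in L^1(\GG)$. For an arbitrary $\mu\in\Cu\GG^*$ we have $\mu*\omega\in L^1(\GG)$, and hence
\[
\Phi\bigl(\mu\cdot(\omega\cdot n)\bigr)=(\mu*\omega)\cdot m=\mu\cdot\Phi(\omega\cdot n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro:char}]
By Theorem \ref{thm:JKS}, conditions (ii), (iii) and (iv) are equivalent and imply (i), and (i)$\implies$(ii) when $\beta$ is symmetric.

(ii)$\implies$(vi). Apply Proposition \ref{prop:equiv} with $\sE=\sN_1$. For $\mu\in L^1(\GG)$, the normal maps $n\mapsto\Phi(\mu\cdot n)$ and $n\mapsto\mu\cdot\Phi(n)$ agree on $L^1(\GG)\cdot\sN_1$. The span of this set is $\sigma$-weakly dense, so they agree on $\sN_1$.

(vi)$\implies$(v). Take $\Phi=\id$.

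(v)$\implies$(iv). Let $U,V$ be representations on $\cH$ with $U^\beta=V^\beta$. The actions on $\sB(\cH\oplus\CC)$ implemented by $U\oplus1$ and $V\oplus1$ agree on $\mathbb{X}$, so they are equal. Evaluating them on $\zeta\in\cH=\sB(\CC,\cH)$ gives $U(\zeta\otimes1)=V(\zeta\otimes1)$. Hence $U=V$.

(i)$\implies$(vii) for symmetric $\beta$. This is the implication (a)$\implies$(c) of Theorem \ref{thm:inv} with $\HH=\GG$.

(vii)$\implies$(iii). Consider the action $\Delta$ on $\Linf\GG$, and let $p$ be a projection with $\theta_\beta(p)=p\otimes1$. The subalgebras $\CC p$ and $\CC(1-p)$ are $\beta$-invariant, hence $\GG$-invariant. So $\Delta(p)\le p\otimes1$ and $\Delta(1-p)\le(1-p)\otimes1$. Thus $\Delta(p)=p\otimes1$, and $p$ is a scalar by ergodicity of the coproduct. The fixed points of $\theta_\beta$ form a von Neumann algebra, so they are all scalars.
\end{proof}

\begin{remark}
Proposition \ref{prop:equiv} does not assume normality. If $\sE$ is a $C^*$-algebra in which $L^1(\GG)\cdot\sE$ has norm-dense span, it shows that every $\beta$-equivariant completely bounded map on $\sE$ is $\GG$-equivariant.
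\end{remark}

\section{Examples and applications}\label{sec:appl}

\subsection{Stabilizers}
The following is a more precise form of Theorem \ref{thmintro:stab}. Recall the set of relations $\mathcal{R}(\sE)$ from \eqref{eq:relations}.

\begin{theorem}\label{thm:stab}
Let $U$ be a representation of $\GG$ on $\cH$ and let $\sE\subseteq\sB(\cH)$ be an intertwiner space. There is a largest closed quantum subgroup $\St\subset\GG$ preserving $\sE$, and a symmetric morphism preserves $\sE$ if and only if it factors through $\pi_\St$. Moreover
\[
\Cu\St\cong\Cu\GG/I_\sE,
\]
where $I_\sE$ is the smallest closed two-sided ideal containing $\mathcal{R}(\sE)$ and preserved by $R^u$ and $\tau^u$.
\end{theorem}
\begin{proof}
Consider the family $(\HH_i)$ of all closed quantum subgroups preserving $\sE$. It contains the trivial subgroup. Let $\St$ be the Hopf image of the symmetric morphism $\bigoplus_i\Lambda_{\HH_i}\circ\pi_{\HH_i}$. By Theorem \ref{thm:inv}, $\sE$ is $\St$-invariant and $\pi_\St$-invariant. So $\St$ is the largest member of the family, and every morphism factoring through $\pi_\St$ preserves $\sE$.

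Conversely, let $\beta$ be symmetric and preserve $\sE$. By Theorem \ref{thm:inv} its Hopf image preserves $\sE$ and is therefore contained in $\St$. By Theorem \ref{thm:JKS}(a), $\beta$ factors through $\pi_\St$.

The ideal $\ker\pi_\St$ contains $\mathcal{R}(\sE)$ and is preserved by $R^u$ and $\tau^u$, so $I_\sE\subseteq\ker\pi_\St$. In particular $I_\sE$ is proper. The quotient map by $I_\sE$ is a symmetric morphism preserving $\sE$, so it factors through $\pi_\St$. This gives the opposite inclusion.
\end{proof}

Thus the $C^*$-algebra obtained by imposing the invariance relations is the universal $C^*$-algebra of a locally compact quantum group, although nothing in its definition refers to Haar weights.

\subsection{Normalizers}
The adjoint action of $\GG$ on $\Linfhat\GG$ is $y\mapsto\ww(y\otimes1)\ww^*$. For a closed quantum subgroup $\KK$ write $\sM_\KK=\gamma_\KK(\Linfhat\KK)$. The subgroup $\KK$ is \emph{normal} if $\sM_\KK$ is $\GG$-invariant for this action \cite{VV03}. More generally, a subgroup $\HH$ \emph{normalizes} $\KK$ if $\sM_\KK$ is $\HH$-invariant; compare \cite{CHK}.

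\begin{proof}[Proof of Theorem \ref{thmintro:norm}]
By \eqref{eq:subgroup}, the restriction of the adjoint action to a subgroup $\HH$ is implemented by $(\gamma_\HH\otimes\id)\ww^\HH$. On $\sM_\HH$ it is therefore the adjoint action of $\HH$, transported by $\gamma_\HH$. So a subgroup $\HH\supset\KK$ normalizes $\KK$ if and only if $\KK$ is normal in $\HH$. In particular $\KK$ normalizes itself.

Let $\St$ be the stabilizer of $\sM_\KK$ given by Theorem \ref{thm:stab}. It normalizes $\KK$ and contains every subgroup normalizing $\KK$, including $\KK$. By the first paragraph, $\KK$ is normal in $\St$, and $\St$ is the largest subgroup with this property. If $\GG$ is generated by subgroups normalizing $\KK$, then $\St=\GG$.
\end{proof}

\subsection{Limits of the results}\label{sec:limits}
Some symmetry is needed in Theorem \ref{thmintro:char}(vii), even classically. The subset $\{1\}$ generates $\mathbb{Z}$. For the shift action on $\ell^\infty(\mathbb{Z})$ it preserves the subalgebra of functions supported on a suitable half-line, and $\mathbb{Z}$ does not. For quantum groups of Kac type, symmetry means only that $R^u(\ker\beta)=\ker\beta$. We do not know whether the scaling group can be omitted from Theorem \ref{thmintro:inv} in general.

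The exact quantum analogue of the formula $G=\overline{\bigcup_kX^k}$ would be the inclusion $I_\beta\subseteq\ker\Lambda$ for every symmetric generating $\beta$. For classical groups this is elementary, and for duals of classical groups it is a theorem of Bekka, Lau and Schlichting \cite{BLS92}. We have not been able to prove or disprove it for general $\GG$. Proposition \ref{prop:unique} gives only $I_\beta\cap\bigl(A(\GG)+A(\GG)^*\bigr)=\{0\}$, and the role of Proposition \ref{prop:compress} is to make this weaker statement suffice.

For the same reason we do not know whether Theorem \ref{thm:inv} holds for every $\sigma$-weakly closed subspace of $\sB(\cH)$. Such a subspace is defined by relations of the form $\sum_lb_l\,n\,b_l'=0$, with coefficients on both sides of $n$, whereas Proposition \ref{prop:compress} allows a coefficient on one side only.

\end{document}
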